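# Sharp small-data theory for the periodic generalized Constantin–Lax–Majda equation with dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lushnikov, Siegel and Silantyev proved small-data global existence for the periodic gCLM equation with dissipation $\Lambda^\sigma$, for $\sigma\ge1$ in the Wiener algebra and for $\sigma>1$ in $L^2$. We prove it for every $\sigma>0$ and every advection parameter $a$, in Besov spaces that are scaling-critical when $\sigma<2$. We also prove finite-time blowup from smooth data for every $a<1$ and $\sigma<\min\{2,1/(1-a)\}$. In that range the data can be arbitrarily small in any supercritical Besov norm. In particular, for each $a\in[-1,1)$, all smooth data small in $L^2$ give global solutions if and only if $\sigma\ge1/2$.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, write the vorticity as $m+\omega$, where $m$ is its conserved mean. The dissipative gCLM equation is
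$$\omega_t+au\omega_x=(m+\omega)H\omega-\Lambda^\sigma\omega,\qquad u=-\Lambda^{-1}\omega,\qquad \int_{\mathbb T}\omega=0. \tag{1}$$
Here $H$ and $\Lambda$ have symbols $-i\,\mathrm{sgn}\,k$ and $|k|$, so $u_x=H\omega$. The spaces $L^{1/\sigma}$ and $B^{1/p-\sigma}_{p,\infty}$ are critical for the scaling $\omega\mapsto\lambda^\sigma\omega(\lambda x,\lambda^\sigma t)$.

### Previous results

*Global existence.* For all $a$, [ALSS] proved global existence for data small in the Wiener algebra if $\sigma\ge1$, and for data small in $L^2$ if $\sigma>1$. They asked two questions:

- Is $\sigma=1$ the optimal lower bound on the circle?
- On the line, does some $\sigma>2$ guarantee global existence for small data?

For $a=0$, the Wiener result was extended to $\sigma\ge0$ in [SLSA]. Data in negative-index Wiener and pseudomeasure spaces were treated in [ALN] by a semilinear fixed-point argument. For $a=-1$, Dong [D] treated small data in the critical Sobolev space. For $a\le-1$ and $1/|a|\le\sigma\le2$, large data on the line give global solutions [D, Ch].

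*Blowup.* With dissipation, blowup was known at or near special values of $a$:

- for $a=0$ [Sc, Sa, ALSS, SLSA];
- for $a=-1$ and $\sigma<1/2$ [LR, K, SV];
- for $a=1/2$, by exact solutions [ALSS, SLSA];
- for $a$ near $1/2$ and $\sigma=2$ on the line [Ch]. Chen remarks that his method also covers $\sigma<2$ there, and $a$ near $0$ with $\sigma<1$.

See also [LSSA] on viscous collapse. Without dissipation, blowup holds for all $a<0$ [CaC], and Hou, Qin and Song [HQS] recently proved it on the circle for all $0<a<1$.

### New results

Fix a real $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\ge0}\varphi(2^{-j}k)=1$ for $k\ge1$. Let $P_j$ have symbol $\varphi(2^{-j}k)$. A real mean-zero $f$ equals $\sum_j\Delta_jf$, where $\Delta_jf=2\,\mathrm{Re}\,P_jf$. Put $w_j(t)=(1+2^{j\sigma}t)^{-2}$ and
$$\|f\|_{B^s_{p,\infty}}=\sup_j2^{js}\|P_jf\|_p,\qquad \|\omega\|_{X_T}=\sup_{j,\ 0<t<T}\frac{2^{js}\|P_j\omega(t)\|_p}{w_j(t)}.$$

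**Theorem 1 (global existence).** Let $a\in\mathbb R$, $\sigma>0$, $2\le p\le\infty$ and $s\ge1/p-\sigma$. If $a\neq0$, assume also $s>-(1+\sigma)/2$. There are $\varepsilon_0,\varepsilon_1>0$, independent of $m$, with the following property.

If $\omega_0$ is real, has mean zero and satisfies $\|\omega_0\|_{B^s_{p,\infty}}\le\varepsilon_0$, then (1) has a solution $\omega\in C^\infty(\mathbb T\times(0,\infty))$ with $\omega(t)\to\omega_0$ in distributions as $t\to0$. It satisfies
$$\|\omega\|_{X_\infty}\le C\|\omega_0\|_{B^s_{p,\infty}}\le\varepsilon_1,\qquad \|\omega(t)\|_{H^n}\le C_n(1+t^{-1-n/\sigma})e^{-t}\quad(n\ge1).$$
It is the only solution with this datum that is smooth for $t>0$ and has $\|\omega\|_{X_T}\le\varepsilon_1$ for some $T>0$. For smooth $\omega_0$ it is the classical solution.

For every $a$, the theorem covers small data in:

- the largest critical Besov space $B^{-\sigma}_{\infty,\infty}$, if $\sigma<1$;
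- the critical space $H^{1/2-\sigma}$, if $\sigma<2$;
- $L^q$, if $q\ge\max\{1,1/\sigma\}$. Take $p=\max\{2,q\}$, $s=1/p-1/q$ and use Bernstein's inequality.

Thus global existence for small Wiener data holds for all $\sigma>0$, and for small $L^2$ data for all $\sigma\ge1/2$. The answer to the first question is no. We do not revisit the analyticity statement of [ALSS].

**Theorem 2 (blowup).** Assume either
$$a<1\ \text{ and }\ 0<\sigma<\min\Big\{2,\frac1{1-a}\Big\},\qquad\text{or}\qquad a=0\ \text{ and }\ \sigma>0 .$$
There is an odd Schwartz function $\Phi$ such that, for all small $r>0$, the classical solution of (1) with $m=0$ and datum
$$\omega_0^r(x)=-r^{-\sigma}\sum_{n\in\mathbb Z}\Phi\Big(\frac{x+2\pi n}{r}\Big)$$
has lifespan at most $r^\sigma$. As $r\to0$, these data tend to zero in $L^q$ if $q\sigma<1$, and in $B^s_{p,\infty}$ if $s<1/p-\sigma$.

For example, blowup occurs for all $0<a<1$ when $\sigma\le1$, and for all $\sigma<2$ when $1/2\le a<1$. The two theorems immediately give the exact threshold.

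**Corollary 3.** Let $\sigma>0$, $a<1$ and $\max\{1,1-a\}\le q\le\infty$. All smooth data sufficiently small in $L^q(\mathbb T)$ give global smooth solutions **if and only if** $\sigma\ge1/q$.

The second restriction on $s$ in Theorem 1 matters only for $\sigma\ge1$. It is sharp up to the endpoint.

**Proposition 4.** Let $a\ne0$, $\sigma\ge1$, $m=0$ and $s<-(1+\sigma)/2$. There are global smooth solutions whose data tend to zero in $B^s_{\infty,\infty}$, but whose values at $t=1$ do not tend to zero in distributions.

Section 7 also answers the second question negatively, using $a=0$. We make no claim about blowup for $a\ge1$, or for $\sigma\ge2$ with $a\ne0$.

The main new argument is in Section 5. It starts from the density $|\omega|^{-a}$ used in [HQS] for the inviscid equation. Dissipation can create this density at small scales, so we truncate it at the critical amplitude $x^{-\sigma}$. We then control the truncation error with a barrier at every scale.

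## 2. Proof of Theorem 1

Let $f_\pm$ be the positive and negative frequency parts of $f$, and let $u_f=-\Lambda^{-1}f$. Since $\omega H\omega=-i(\omega_+^2-\omega_-^2)$, equation (1) reads
$$\omega_t+\Lambda^\sigma\omega-mH\omega=N(\omega,\omega),\qquad N(f,g)=-a(u_fg)_x-i(1+a)(f_+g_+-f_-g_-).$$
We use standard Littlewood–Paley tools [BCD].

### 2.1 Classical solutions

Put $\Omega=\|\omega_+\|_\infty$, which controls $\|\omega\|_\infty$ and $\|u_x\|_\infty$. Integration by parts and the Gagliardo–Nirenberg product inequality give, for $n\ge1$,
$$\tfrac12\tfrac{d}{dt}\|\partial_x^n\omega\|_2^2+\|\Lambda^{n+\sigma/2}\omega\|_2^2\le C_n\Omega\,\|\partial_x^n\omega\|_2^2. \tag{2}$$
Galerkin approximation therefore gives local smooth solutions. They continue as long as $\int\Omega\,dt$ is finite.

The difference $d=\omega^1-\omega^2$ of two smooth solutions satisfies
$$\tfrac{d}{dt}\|d\|_{\dot H^{-1}}\le C(\Omega^1+\Omega^2)\|d\|_{\dot H^{-1}}. \tag{3}$$
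To see this, apply $\partial_x^{-1}$ to the equation for $d$ and pair with $\theta=\partial_x^{-1}d$. The terms $u^1\theta_x+u_d\omega^2$ are handled by integration by parts and $\|u_d\|_2=\|\theta\|_2$. For the remaining term use
$$\|d_+h_+\|_{\dot H^{-1}}\le\|h_+\|_\infty\|d_+\|_{\dot H^{-1}}.$$
This holds because $\|z\|_{\dot H^{-1}}^2=4\int_0^\infty\|e^{-y\Lambda}z\|_2^2\,y\,dy$, and $e^{-y\Lambda}$ is an $L^\infty$ contraction that is multiplicative on positive frequencies. In particular, classical solutions are unique.

### 2.2 Two lemmas

Call the case $a\neq0$, $\sigma\le1$ *quasilinear*.

**Lemma 5.** There is $\eta>0$ such that, for real mean-zero $f,g$ that are smooth for $t>0$,
$$P_jN(f,g)=-V_j\partial_xP_jg+R_j,\qquad 2^{js}\|R_j\|_p\lesssim\|f\|_{X_T}\|g\|_{X_T}\sum_{l\ge j}2^{-\eta(l-j)}2^{l\sigma}w_l .$$
Here $V_j$ is real, $\|V_j\|_{W^{1,\infty}}\lesssim2^{j\sigma}\|f\|_{X_T}$, and $V_j=0$ outside the quasilinear case.

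*Proof.* Normalize both norms to $1$. Bernstein's inequality and $s\ge1/p-\sigma$ give
$$\|P_lf\|_\infty+\|P_lg\|_\infty\lesssim2^{l\sigma}.$$
The product $P_lf\,P_ng$ contributes to $P_j(f_+g_+)$ only if $|\max(l,n)-j|\le2$. Hence $\|P_j(f_+g_+)\|_p\lesssim2^{j(\sigma-s)}w_j$. Also $P_j(f_-g_-)=0$. This settles $a=0$.

Expand $\partial_xP_j(u_fg)$ in the products $\Delta_lu_f\,\Delta_ng$ and consider three ranges.

(i) $l\le j-4$. With $U=\sum_{l\le j-4}\Delta_lu_f$, these terms sum to
$$U\partial_xP_jg+[\partial_xP_j,U]\sum_{|n-j|\le2}\Delta_ng.$$
The operator $\partial_xP_j$ has kernel $4^jh(2^jy)$ on $\mathbb R$, with $h$ Schwartz. So the commutator has norm $\lesssim\|U_x\|_\infty\lesssim2^{j\sigma}$ on $L^p$. If $\sigma\le1$, set $V_j=aU$. If $\sigma>1$, then $2^j\|U\|_\infty\lesssim2^{j\sigma}$, and the first term also goes into $R_j$.

(ii) $l\ge j-3$ and $\max(l,n)\le j+3$. Putting $f$ in $L^p$ and $g$ in $L^\infty$ gives the bound $C2^{j(\sigma-s)}w_j$.

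(iii) $l\ge j-3$ and $\max(l,n)>j+3$. Only $|l-n|\le2$ contributes. Bernstein's inequality from $L^{p/2}$ to $L^p$ bounds each term by
$$C2^{j(1+1/p)}2^{-l(1+2s)}w_l\le C2^{-js}2^{-\eta(l-j)}2^{l\sigma}w_l .$$
Here $\eta=1+2s+\sigma>0$, and we used $1+1/p+s\le\eta$. ∎

**Lemma 6.** There is $c>0$ with the following property. Let $v$ have spectrum in $(2^{j-1},2^{j+1})$ and solve $v_t+Vv_x+imv+\Lambda^\sigma v=R$ with $V$ real. Suppose either $V=0$, or $\sigma\le1$ and $\|V_x\|_\infty\le c2^{j\sigma}$. Then
$$\|v(t)\|_p\lesssim e^{-c2^{j\sigma}t}\|v(0)\|_p+\int_0^te^{-c2^{j\sigma}(t-\tau)}\|R(\tau)\|_p\,d\tau .$$

*Proof.* For $V=0$, use Duhamel's formula. If $\tilde\varphi\in C_c^\infty((0,\infty))$, the kernel of $\tilde\varphi(\xi)e^{-t\xi^\sigma}$ has $L^1$ norm $\lesssim e^{-ct}$.

For $\sigma\le1$ we argue in the spirit of [Li]. Recall that
$$\Lambda^\sigma v(x)=c_\sigma\,\mathrm{p.v.}\!\int_{\mathbb R}(v(x)-v(x-y))|y|^{-1-\sigma}dy.$$
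Choose a nonzero even Schwartz function $\zeta$ with $0\le\zeta\le c_\sigma|y|^{-1-\sigma}$ and $\operatorname{supp}\hat\zeta\subset[-\frac12,\frac12]$. Put $\zeta_j(y)=2^{j(1+\sigma)}\zeta(2^jy)$. Since $\zeta_j*v=0$,
$$\Lambda^\sigma v=2^{j\sigma}\|\zeta\|_1v+\mathrm{p.v.}\!\int(v(x)-v(x-y))\big(c_\sigma|y|^{-1-\sigma}-\zeta_j(y)\big)dy .$$
For $p<\infty$, pair the equation with $|v|^{p-2}\bar v$ and take real parts. The last integral contributes a nonnegative amount, by Hölder's inequality. The transport term costs at most $\|V_x\|_\infty\|v\|_p^p$. This proves the estimate uniformly in $p$, and $p=\infty$ follows in the limit. ∎

For $l\ge j$ we also have
$$\int_0^te^{-c2^{j\sigma}(t-\tau)}2^{l\sigma}w_l(\tau)\,d\tau\lesssim w_j(t). \tag{4}$$
Indeed, $\int_0^\infty2^{l\sigma}w_l=1$. This handles the case $2^{j\sigma}t\le1$, and the range $\tau<t/2$ in general. For $\tau>t/2$ use $2^{l\sigma}w_l(\tau)\le4\cdot2^{-j\sigma}t^{-2}$.

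### 2.3 Existence

First let $\omega_0$ be smooth. If $\varepsilon_1$ is small and $\|\omega\|_{X_T}\le\varepsilon_1$, the lemmas and (4) give
$$\|\omega\|_{X_T}\le C_0\|\omega_0\|_{B^s_{p,\infty}}+C_0\|\omega\|_{X_T}^2.$$
The left side is continuous in $T$. For small $\varepsilon_0$ it therefore stays below $2C_0\|\omega_0\|_{B^s_{p,\infty}}$. Consequently
$$\Omega(t)\lesssim\|\omega\|_{X_T}\sum_j2^{j\sigma}w_j(t)\lesssim\frac{\|\omega\|_{X_T}}{t(1+t)}, \tag{5}$$
and the solution is global.

Let $y=\|\partial_x^n\omega\|_2$. By (2), (5) and interpolation with $\|\omega\|_2\lesssim1/t$,
$$y'\le C_ny/t-c_nt^{\sigma/n}y^{1+\sigma/n}.$$
For large $K$, the function $Kt^{-1-n/\sigma}$ is a supersolution, so it bounds $y$. For $t\ge1$, (2) also gives $y'\le(C_nt^{-2}-1)y$. The $H^n$ bounds follow.

Fix $\vartheta\in(0,1]$ with $\sigma\vartheta<\eta$. Integrate the equation for $P_j\omega$ in time, using Lemma 5 and $\int_0^t2^{l\sigma}w_l\le(2^{l\sigma}t)^\vartheta$. For any solution with $\|\omega\|_{X_T}\le\varepsilon_1$ this gives
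$$2^{js}\|P_j(\omega(t)-\omega_0)\|_p\le C_m2^{j(1+\sigma)}t^\vartheta,\qquad t<\min(1,T). \tag{6}$$

For general $\omega_0$, solve with the data $\sum_{j\le n}\Delta_j\omega_0$, whose norms are $\lesssim\|\omega_0\|_{B^s_{p,\infty}}$. A subsequence converges in $C^\infty_{\rm loc}(\mathbb T\times(0,\infty))$. The limit satisfies all the bounds, and it attains $\omega_0$ by (6).

### 2.4 Uniqueness

Let $d$ be the difference of two solutions in the stated class. Outside the quasilinear case, the lemmas give $\|d\|_{X_T}\le C\varepsilon_1\|d\|_{X_T}$, so $d=0$ on $(0,T)$.

In the quasilinear case $s>-1$. By (6),
$$\|d(\tau)\|_{\dot H^{-1}}\le C_m\sum_j2^{-j(1+s)}\min\{1,2^{j(1+\sigma)}\tau^\vartheta\}\le C_m'\tau^\gamma,$$
where $\gamma>0$ depends only on $s$ and $\sigma$. Then (3) and (5) give $\|d(t)\|_{\dot H^{-1}}\le C'_m(t/\tau)^{C\varepsilon_1}\tau^\gamma$. Take $C\varepsilon_1<\gamma$ and let $\tau\to0$.

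In both cases, (3) extends the equality to all later times. ∎

## 3. Proof of Proposition 4

We use a high-to-low frequency transfer as in [BP], and a norm of the type introduced in [LL]. Let $s_0=-(1+\sigma)/2$ and
$$\|\omega\|_Z=\sum_{k\ne0}|k|^{s_0}\Big(\sup_t|\hat\omega(k,t)|+|k|^\sigma\int|\hat\omega(k,t)|\,dt\Big).$$
For input frequencies $|k_1|\le|k_2|$ and output $k\ne0$, the symbol of $N$ is $O(|k|/|k_1|)$. Since $\sigma\ge1$,
$$|k|^{s_0+1}/|k_1|\le|k_1|^{s_0}|k_2|^{s_0+\sigma}.$$
So the Duhamel bilinear map is bounded on $Z$. Moreover $\int\Omega\,dt\le\|\omega\|_Z$.

Take $\omega_0=2\lambda n^{-s_0}(\cos nx+\cos(n+1)x)$ with $\lambda$ small. By a continuity argument, the classical solution is global and $\|\omega\|_Z\lesssim\lambda$. It therefore equals its second Picard iterate up to $O(\lambda^3)$ in $Z$, uniformly in $n$. For $n\ge2$,
$$\hat\omega(1,1)=ia\lambda^2n^{1+\sigma}\Big(\frac1n+\frac1{n+1}\Big)\int_0^1e^{-(1-\tau)-(n^\sigma+(n+1)^\sigma)\tau}d\tau+O(\lambda^3).$$
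The main term tends to $ia\lambda^2/e$ as $n\to\infty$, while $\|\omega_0\|_{B^s_{\infty,\infty}}\lesssim n^{s-s_0}\to0$. Fixing a small $\lambda$ proves the claim. ∎

## 4. Odd solutions

Put $f(x,t)=-r^\sigma\omega(rx,r^\sigma t)$ and $\ell=\pi/r$. Then $f$ is odd and $2\ell$-periodic, and
$$f_t+auf_x=u_xf-\Lambda^\sigma f,\qquad u=\Lambda^{-1}f. \tag{7}$$
We need one profile $\Phi$ whose periodization has lifespan at most $1$ for all large $\ell$.

In Sections 4–6, $0<\sigma<2$. Fix a smooth even $\chi$ that is nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$, positive on $[0,2)$ and zero on $[2,\infty)$. Set
$$\beta(x)=x\chi(x),\qquad \Phi(x)=M\beta(x/4),\qquad \psi(x)=x^{-\delta}\chi(x/R).$$
Here $0<\delta<1$, $R\ge1$ and $\ell\ge100R$. We take $R=1$ except in §6.2. Unmarked integrals are over $(0,\ell)$. **Constants are independent of $\ell$ and $M$.**

### The velocity kernel

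Let $\tilde x=\frac{2\ell}\pi\tan\frac{\pi x}{2\ell}$. Then $u=\int G(x,y)f(y)\,dy$, where
$$G=\frac1\pi\log\left|\frac{\sin\frac{\pi(x+y)}{2\ell}}{\sin\frac{\pi(x-y)}{2\ell}}\right|=\frac1\pi\log\frac{\tilde x+\tilde y}{|\tilde x-\tilde y|}>0 .$$
For $x<y$, the kernel is convex in $x$ and vanishes at $x=0$. Hence
$$G_x\ge G/x\ge 2/(\pi\tilde y)\qquad(x<y). \tag{8}$$
By symmetry, $G\ge c$ when $x,y\le\ell/4$ and $1/2\le x/y\le2$.

Let $G^0=\frac1\pi\log\frac{x+y}{|x-y|}$. Since $\log(\sin z/z)$ is smooth and even on $[-\pi/2,\pi/2]$,
$$|G-G^0|/x+|G_x-G^0_x|\le Cy/\ell^2\qquad(x,y\le\ell/2). \tag{9}$$
For $x\le\ell/4$, these formulas give
$$|G_x|+\frac Gx\le\begin{cases}\dfrac{Cy}{x|x-y|},&y\le2x,\\[2mm] C/\tilde y,&y\ge2x.\end{cases} \tag{10}$$

### The dissipation kernel

Let $\Gamma(z)=c_\sigma\sum_{n\in\mathbb Z}|z+2n\ell|^{-1-\sigma}$ and $K(x,y)=\Gamma(x-y)-\Gamma(x+y)$. On odd functions $\Lambda^\sigma=\mathcal L+\kappa$, where
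$$\mathcal Lh(x)=\mathrm{p.v.}\!\int K(x,y)(h(x)-h(y))\,dy,\qquad \kappa(x)=2\int\Gamma(x+y)\,dy>0 .$$
For $x\le\ell/2$ we have $\kappa\le Cx^{-\sigma}$.

The function $\Gamma$ is strictly convex on $(0,2\ell)$ and symmetric about $\ell$. It satisfies $-\Gamma'(z)\le Cz^{-2-\sigma}$, with a matching lower bound for $z\le\ell/2$. Therefore
$$0<K(x,y)\le C\,\frac{\min(x,y)}{\max(x,y)}\,|x-y|^{-1-\sigma}, \tag{11}$$
with a matching lower bound for $x,y\le\ell/4$.

If $x\le\ell/2$ and $|y-x|<x/2$, then $K=c_\sigma|x-y|^{-1-\sigma}+O(x^{-1-\sigma})$. Using Taylor's formula there and (11) elsewhere, we get
$$|\mathcal L(x^{-\sigma})|\le Cx^{-2\sigma}\ \ (x\le2),\qquad |\mathcal L\psi|\le C_Rx^{-\delta-\sigma}(1+x)^{\delta-2}. \tag{12}$$
We also have, on $(0,\ell)$,
$$(\mathcal L+\kappa)\psi\le C_Rx^{-\sigma}\psi,\qquad \Lambda^\sigma\beta\le C\beta. \tag{13}$$
For $\psi$, only $x$ slightly below $2R$ needs an argument, since $\mathcal L\psi\le0$ where $\psi=0$. There the range $y<R$ contributes at most $-c_R$ to $\mathcal L\psi$. The rest contributes at most $C_R(h^{2-\sigma}+h^{-\sigma}\psi(x))$ for any small $h$, by splitting at $|x-y|=h$. Fixing $h$ small proves the bound. The same argument applies to $\beta$ near $2$. Near $0$, use that $\Lambda^\sigma\beta$ is odd with bounded derivative.

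We will use the symmetry $\int\psi\,\mathcal L\rho=\int\rho\,\mathcal L\psi$. Each $\rho$ below is bounded, is smooth on $(0,\ell)$ for $t>0$, and satisfies $\rho^{(n)}=O(x^{-n})$ near $0$ for $n\le2$. In Section 5 it satisfies $\rho^{(n)}=O(x^{a\sigma-n})$. With our choices of $\delta$, the identity follows by truncating $K$ to $|x-y|>h$ and using dominated convergence, with bounds obtained as in (12).

### Positivity

If $h$ is smooth, odd, nonnegative on $(0,\ell)$ and $h'(0)=0$, integration by parts gives
$$-(\Lambda^\sigma h)'(0)=-2\int\Gamma'h\ge0, \tag{14}$$
with equality only if $h\equiv0$.

At a negative minimum of $f$ on $[0,\ell]$, we have $f_t\ge u_xf$. Hence $f\ge0$ on $[0,\ell]$ by Gronwall's inequality. Gronwall's inequality for $\int f\sin(\pi x/\ell)$ shows that $f(t)\not\equiv0$.

It follows that $f/x>0$ on $[0,\ell)$ for $t>0$. Indeed, at an interior zero we would have $f_t=\int Kf>0$. If $f_x(0,t)=0$, then $f_{xt}(0,t)>0$ by (14). Either contradicts $f\ge0$ at earlier times.

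Finally, (8) gives
$$\frac{u(x)}x\ge A(x):=\frac2\pi\int_x^\ell\frac{f(y)}{\tilde y}\,dy\ge0 .$$

## 5. Blowup for $0<a<1$

### 5.1 A barrier at every scale

The next lemma bounds the total strain that a scale $\varrho$ receives while $f$ is subcritical there.

**Lemma 7.** There is $\lambda_*\in(0,1)$ such that, for $0<\varrho\le2$ and all $t$ in the lifespan,
$$(1-a)\int_0^tA(2\varrho,\tau)\,\mathbf 1_{\{\varrho^\sigma f(\varrho,\tau)<\lambda_*\}}\,d\tau\le\log_+\frac{4}{M\varrho^{1+\sigma}}+Ct\varrho^{-\sigma}.$$

*Proof.* Let $\beta_\varrho(x)=\varrho^{-\sigma}\beta(x/\varrho)$. By scaling,
$$\Lambda^\sigma\beta_\varrho\le C\varrho^{-\sigma}\beta_\varrho,\qquad \|\partial_x\Lambda^{-1}\beta_\varrho\|_\infty\le C\varrho^{-\sigma}.$$
Define $\lambda(t)=\min_{0\le x<2\varrho}f/\beta_\varrho$, where quotients at $x=0$ are limits. By the positivity above, $\lambda$ is positive and locally Lipschitz. For almost every $t$, $\dot\lambda/\lambda=f_t/f$ at a minimum point $x$. The function $w=f-\lambda\beta_\varrho$ is nonnegative, and $w(x)=w'(x)=0$.

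Suppose $x>0$. Then $f_x=\lambda\beta_\varrho'\le f/x$ at $x$, so
$$\frac{f_t}{f}\ge u_x-\frac{au}x+\frac1{f(x)}\int K(x,y)w(y)\,dy-C\varrho^{-\sigma}.$$
Insert $f=\lambda\beta_\varrho+w$ into $u_x-au/x$. For $y>x$, (8) gives $G_x-aG/x\ge2(1-a)/(\pi\tilde y)$. For $y<x$, (10) and the lower bound in (11) give $|G_x|+G/x\le C\varrho^\sigma K$. Since $w=f$ beyond $2\varrho$,
$$u_x-\frac{au}x\ge(1-a)A(2\varrho)-C\lambda\varrho^{-\sigma}-C\varrho^\sigma\int Kw .$$
Now $1/f(x)\ge\varrho^\sigma/(2\lambda)$. If $\lambda<\lambda_*$ and $\lambda_*$ is small, the dissipation term absorbs the last integral. This leaves
$$\dot\lambda/\lambda\ge(1-a)A(2\varrho)-C\varrho^{-\sigma}. \tag{15}$$

If $x=0$, then $f_t/f=(1-a)u_x(0)-(\Lambda^\sigma f)'(0)/f'(0)$. So (15) follows from $u_x(0)=A(0)$ and (14) applied to $w$.

Use (15) to bound the derivative of the nonnegative function $\log_+(\lambda_*/\lambda)$, and integrate in time. The lemma follows because $\lambda(0)=M\varrho^{1+\sigma}/4$ and $\lambda\le\varrho^\sigma f(\varrho)$. ∎

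### 5.2 The truncated inverse moment

Fix $0<\delta<1-(1-a)\sigma$, so that
$$\int_0^2x^{a\sigma-\delta-\sigma}dx<\infty. \tag{16}$$
For $\varepsilon\in(0,1)$ to be chosen, set
$$g=\varepsilon x^{-\sigma},\qquad F=f+g,\qquad \rho=F^{-a}\le\varepsilon^{-a}x^{a\sigma},\qquad J=\int\psi\rho>0 .$$
Equation (7) gives the identity
$$\rho_t+a(u\rho)_x=aF^{-a-1}\Big[g\Big(u_x+\frac{a\sigma u}x\Big)+\Lambda^\sigma f\Big]. \tag{17}$$
We estimate the right side for $0<x<2$, with constants independent of $\varepsilon$.

*Dissipation.* We keep the remainder in the convexity inequality of [CC]. Put
$$B(z)=z^{-a}-1+a(z-1)\ge0,\qquad D(x)=\int K(x,y)\,B\Big(\frac{F(y)}{F(x)}\Big)dy .$$
Then $aF^{-a-1}\mathcal LF=-\mathcal L\rho-\rho D$. Since $\Lambda^\sigma f=\mathcal LF-\mathcal Lg+\kappa f$, (12) gives
$$aF^{-a-1}\Lambda^\sigma f\le-\mathcal L\rho-\rho D+Cx^{-\sigma}\rho. \tag{18}$$

*Stretching.* Write $u_x+a\sigma u/x$ as an integral against $f(y)$. By (10), the range $y>2x$ contributes at most $CA(2x)$. For $y<2x$, write
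$$f(y)=f(x)-(g(y)-g(x))+(F(y)-F(x)).$$
The first term contributes $O(f(x))$, by (9) and the scale invariance of $G^0$. The second contributes $O(g(x))$, by (10) and $\sigma<2$.

For the third, put $z=F(y)/F(x)$ and $\xi=|x-y|/x\le1$. Since $B(z)\ge c\min\{|z-1|,|z-1|^2\}$, we have
$$\xi^\sigma|z-1|\le C(B(z)+\xi^{2\sigma}).$$
By (10) and (11), the third term therefore contributes at most
$$CF(x)x^\sigma\int_0^{2x}K\,\xi^\sigma|z-1|\,dy\le CF(x)\big(x^\sigma D+1\big).$$
Altogether,
$$aF^{-a-1}g\Big(u_x+\frac{a\sigma u}x\Big)\le C_1\rho\Big[\frac gFA(2x)+\varepsilon D+x^{-\sigma}\Big]. \tag{19}$$

*The differential inequality.* Fix $\varepsilon$ with $C_1\varepsilon\le1$ and $C_1\varepsilon/\lambda_*\le a\delta/2$. Constants may now depend on $\varepsilon$. Multiply (17) by $\psi$ and integrate, using $\psi'\le-\delta\psi/x$. The terms are handled as follows.

- Transport contributes at most $-a\delta\int\psi\rho\,u/x$.
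- The $D$ terms in (18) and (19) have nonpositive sum.
- The integrals $\int\rho|\mathcal L\psi|$ and $\int\psi\rho x^{-\sigma}$ are bounded, by (12) and (16).
- Where $x^\sigma f\ge\lambda_*$, we have $C_1(g/F)A(2x)\le\frac{a\delta}2\,u/x$. Elsewhere we use $g/F\le1$ and $\rho\le Cx^{a\sigma}$.

Thus
$$\dot J\le C-\frac{a\delta}2\int\psi\rho\,\frac ux+C\int_0^2x^{a\sigma-\delta}A(2x)\mathbf 1_{\{x^\sigma f<\lambda_*\}}dx. \tag{20}$$

Let $J_0=\int_{1/2}^1\rho$, so that $J_0\le\min\{J,C\}$. Jensen's inequality gives $\int_{1/2}^1F\ge cJ_0^{-1/a}$. Since $G\ge c$ on $[\frac12,1]^2$ and $1-1/a<0$,
$$\int\psi\rho\,\frac ux\ge cJ_0\int_{1/2}^1f\ge cJ_0^{1-1/a}-C\ge cJ^{1-1/a}-C .$$

Integrate (20) in time and apply Lemma 7 with $\varrho=x$. By (16),
$$0<J(t)\le\mathcal J(t):=e_M+\int_0^t\big(C-cJ^{1-1/a}\big)d\tau,$$
where
$$e_M=J(0)+C\int_0^2x^{a\sigma-\delta}\log_+\frac4{Mx^{1+\sigma}}\,dx.$$
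The number $e_M$ is independent of $\ell$ and tends to $0$ as $M\to\infty$, by dominated convergence.

Since $J\le\mathcal J$, we have $\dot{\mathcal J}\le C-c\mathcal J^{1-1/a}$. For large $M$ the right side is at most $-1$ whenever $0<\mathcal J\le e_M$. Hence $0<\mathcal J(t)\le e_M-t$, and the lifespan is at most $e_M<1$. ∎

## 6. Blowup for $a<0$

Put $b=-a$ and $\rho=f^b$. The hypothesis is $\sigma<1/(1+b)$, and (7) gives
$$\rho_t=b(u\rho)_x-bf^{b-1}\Lambda^\sigma f. \tag{21}$$

### 6.1 The case $0<b\le1$

Fix $0<\delta<1-(1+b)\sigma$. Let $J=\int\psi\rho$ and $S=\int x^{-\sigma}\psi\rho\ge J/2$. By concavity, $bf^{b-1}\Lambda^\sigma f\le(\mathcal L+\kappa)\rho$. So (13) gives
$$\dot J\ge b\delta\int\psi\rho\,\frac ux-CS .$$
For $k\ge0$, let $I_k=(2^{-k},2^{1-k})$ and $J_k=\int_{I_k}\psi\rho$. On $I_k$, Jensen's inequality gives
$$\frac ux\ge c2^k\int_{I_k}f\ge c\big(2^{k(1-\delta)}J_k\big)^{1/b}.$$
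Since $\sigma<(1-\delta)/(1+b)$, Hölder's inequality yields
$$\int\psi\rho\,\frac ux\ge c\sum_k2^{k(1-\delta)/b}J_k^{1+1/b}\ge c\Big(\sum_k2^{k\sigma}J_k\Big)^{1+1/b}\ge cS^{1+1/b}.$$
We have $J(0)=cM^b$. For large $M$ it follows that $\dot J\ge cJ^{1+1/b}$ throughout the lifespan, which is therefore at most $C/M<1$. ∎

### 6.2 The case $b>1$

We use the Mellin method of [CCF]. Choose $\delta$ with
$$\frac{b-1}{b+1}<\delta<\min\Big\{1-2\sigma,\ 1-\frac1b\Big\},$$
and consider times $t\le1$.

*An upper bound.* By convexity, (21) gives $\rho_t\le b(u\rho)_x-\mathcal L\rho$. By (11) and $\sigma<1$, we have $-\mathcal Lx\le Cx^{1-\sigma}$. Since $u\ge0$, Gronwall's inequality gives $\int(1+x)f^b\le CM^b$.

Define $c_0$ by $c_0M=\int x^{-\delta}\Phi$. Because $1-2/b<\delta<1-1/b$, Hölder's inequality gives a constant $L\ge8$ such that
$$\int x^{-\delta}f\le CM,\qquad\int_L^\ell x^{-\delta}f\le\frac{c_0M}2. \tag{22}$$

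*A Mellin inequality.* Let $h$ be real and bounded, with bounded support in $[0,\infty)$. Put $v=\int_0^\infty G^0(\cdot,y)h(y)\,dy$ and $\alpha=(1+\delta)/2$. We claim that
$$\int_0^\infty x^{-\delta}v'h\le\alpha\int_0^\infty x^{-1-\delta}vh. \tag{23}$$
The maps $h\mapsto v/x$ and $h\mapsto v'$ multiply $x^{z-1}$ by $z^{-1}\tan\frac{\pi z}2$ and $\tan\frac{\pi z}2$, respectively. Plancherel's theorem for $L^2(x^{-\delta}dx)$ uses the line $z=\alpha+i\tau$, where
$$\tan\frac{\pi z}2=\frac{\sin\pi\alpha+i\sinh\pi\tau}{\cos\pi\alpha+\cosh\pi\tau}.$$
Comparing real parts reduces (23) to $\tau^2\sin\pi\alpha\le\alpha\tau\sinh\pi\tau$. This holds because $\sin\pi\alpha\le\pi\alpha$ and $\pi\tau^2\le\tau\sinh\pi\tau$.

*Growth.* Let $R\ge L$ and $J=\int\psi f$, so that $J(0)=c_0M$. By (7) and (13),
$$\dot J\ge\int\psi f\Big[b\delta\frac ux-(b-1)u_x\Big]-C_R\int x^{-\sigma}\psi f .$$
Write $\chi(x/R)$ as an average of the indicators $\mathbf 1_{x<R'}$ over $R'\in[R,2R]$. For each $R'$, split the source of $u$ into $h=f\mathbf 1_{y<R'}$ and $f\mathbf 1_{y>R'}$.

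The second piece contributes nonnegatively to $u$. After averaging, its contribution to the $u_x$ term involves the kernel
$$\mathbf 1_{x<y}\big(\chi(x/R)-\chi(y/R)\big)G_x\le C\,\mathbf 1_{y>R}/y,$$
where we used (10). By (22), this costs at most $CM^2R^{\delta-1}$.

In the first piece, replacing $G$ by $G^0$ also costs at most $CM^2R^{\delta-1}$, by (9) and (22). By (23), what remains is at least
$$\big(b\delta-(b-1)\alpha\big)\int_0^\infty x^{-1-\delta}vh.$$
The coefficient is positive by the choice of $\delta$. Put $S=\int_0^Lx^{-\delta-\sigma}f$. Since $\delta+2\sigma<1$, the Cauchy–Schwarz inequality gives
$$\int_0^\infty x^{-1-\delta}vh\ge c\sum_{k\ge0}2^{k(1+\delta)}\Big(\int_{2^{-k-1}L}^{2^{-k}L}f\Big)^2\ge cS^2 .$$
Therefore, with $c$ and $C$ independent of $R$,
$$\dot J\ge cS^2-C_R(S+M)-CM^2R^{\delta-1}.$$

While $J\ge\frac34c_0M$, (22) gives $S\ge\frac14L^{-\sigma}c_0M$. Choose $R$ large and then $M$ large. Then $\dot J\ge c'M^2$, so this lower bound on $J$ persists. Since $J\le CM$ by (22), the lifespan is at most $C'/M<1$. ∎

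## 7. The case $a=0$, and the size of the data

For $a=0$ we use Fourier positivity, as in [Sa, MS]. The argument works on both the circle and the line.

Write $f=\int_0^\infty\sin(\xi x)\,d\mu_t(\xi)$. Equation (7) becomes
$$\dot\mu=-\xi^\sigma\mu+\tfrac12\,\mu*\mu.$$
Picard iteration and uniqueness in the algebra of finite measures show that nonnegativity of $\mu$ is preserved.

Take $\Phi(x)=M\int h(\xi)\sin(\xi x)\,d\xi$, where $h\in C_c^\infty((1,2))$ is nonnegative and nonzero. Then $\mu_0\ge0$ and $\mu_0([1,2])\ge cM$. This holds on the line and, by Poisson summation, for all large $\ell$.

Suppose the solution exists on $[0,1]$. The quantities $y_n(t)=\mu_t([2^n,2^{n+1}])$ satisfy
$$\dot y_0\ge-2^\sigma y_0,\qquad \dot y_{n+1}\ge-2^{(n+2)\sigma}y_{n+1}+\tfrac12y_n^2.$$
Let $z_n$ be the infimum of $y_n$ on $[1-2^{-n\sigma},1]$. Duhamel's formula gives $z_0\ge cM$ and $z_{n+1}\ge c_12^{-n\sigma}z_n^2$. Thus $d_n=c_12^{-(n+1)\sigma}z_n$ satisfies $d_{n+1}\ge d_n^2$. For large $M$ we get $y_n(1)\to\infty$, contradicting the finiteness of $\mu_1$.

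**End of the proof of Theorem 2.** Sections 5–7 give the lifespan bound after rescaling. Clearly $\|\omega_0^r\|_q\lesssim r^{1/q-\sigma}$. Since $\Phi$ is Schwartz and has mean zero, for every $N$ we have
$$\|P_j\omega_0^r\|_p\lesssim_N r^{1/p-\sigma}\min\{(2^jr)^{n-1/p},(2^jr)^{-N}\}$$
with $n=2$. When $a=0$, the function $\hat\Phi$ vanishes near the origin, so any $n$ is allowed. In all cases we can take $n>\sigma$. Then, for $s<1/p-\sigma$,
$$\|\omega_0^r\|_{B^s_{p,\infty}}\lesssim r^{1/p-\sigma-s}+r^{n-\sigma}\longrightarrow0. \qquad ∎$$

**The question on the line.** For $a=0$ and any $\sigma>0$, the argument above shows that the $H^1(\mathbb R)$ solution with datum $-\lambda^\sigma\Phi(\lambda x)$ has lifespan at most $\lambda^{-\sigma}$. If $\sigma>1$, these data tend to zero as $\lambda\to0$ in the Wiener algebra and in every $W^{n,q}(\mathbb R)$, $1\le q\le\infty$. So no $\sigma>2$ guarantees global existence on the line for all $a$ and all data small in these norms.
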